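# One harmonic envelope suffices: a Dynkin–Yushkevich formula for Feller processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moriarty proved that, for a class of diffusions with polar points, iterated harmonic envelopes converge to the value function of optimal stopping. We prove that the first envelope already equals the value function. This holds for every transient or discounted Feller process with polar points, with no assumption of continuous paths or smoothing. If the resolvent is strong Feller, the minimum of just two admissible harmonic replacements approximates the value function uniformly, and two is optimal. For processes with a reference measure, the integrated form of the one-step formula holds if and only if the polar points are finely dense.

## 1. Introduction

### 1.1 Previous results

For Brownian motion on an interval, the value function $V$ of optimal stopping is the infimum of the affine, that is harmonic, majorants of the gain $g$ (Dynkin and Yushkevich [DY]). Dayanik and Karatzas [DK] treat general one-dimensional diffusions.

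In dimension $d\ge2$, globally harmonic majorants do not suffice, and Moriarty [M] replaced them by local ones. Start from a *ceiling* $C$: a continuous superharmonic majorant of $g$ with the same boundary behaviour. Let $C_\gamma$ be its harmonic replacement on an open set $\gamma$, and put
$$\mathcal E[C]=\inf\{C_\gamma:\ \gamma\subset\{C>g\}\text{ bounded and open},\ C_\gamma\ge g\}.$$

Theorem 1 of [M] concerns diffusions in $\mathbb R^d$ with seven properties (P1)–(P7), recalled in Section 7. It states that the iterates $w_n=\mathcal E[w_{n-1}]$ decrease uniformly to $V$, and that the exit time from the limiting non-contact set is optimal. It also gives a $2\varepsilon$-optimal rule after an unspecified finite number of steps.

To our knowledge this is the best multidimensional representation of this kind. The recent work of Egami and Koike [EK] on strong Feller processes uses a different iteration, which approximates the stopping region from inside.

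### 1.2 Setting

Let $E$ be a locally compact, second countable Hausdorff space, with a metric $d$ whose closed balls $B(y,r)$ are compact. Write $\mathcal C_0$ for the continuous functions vanishing at infinity and $\mathcal C_c^+$ for the nonnegative continuous functions with compact support. We write $\|\cdot\|$ for the supremum norm and $\mu(f)=\int f\,d\mu$.

Let $(P_t)$ be a strongly continuous sub-Markov semigroup on $\mathcal C_0$, with resolvent $(G_\alpha)_{\alpha>0}$ and associated Feller process $X$. The cemetery $\Delta$ is the point at infinity, $X_\infty=\Delta$, and all functions vanish at $\Delta$. We assume transience in the following form:
$$G\phi:=\int_0^\infty P_t\phi\,dt\in\mathcal C_0\qquad\text{for all }\phi\in\mathcal C_c^+. \tag{T}$$
Discounting is killing at a constant rate, and it makes (T) automatic. Put
$$\mathcal S=\{v\in\mathcal C_0:\ v\ge0,\ P_tv\le v\text{ for all }t\},\qquad Rf(x)=\sup_\tau\mathbb E^xf(X_\tau),$$
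where $\tau$ ranges over all $[0,\infty]$-valued stopping times. For $F\subset E$ open or closed, put
$$D_F=\inf\{t\ge0:X_t\in F\},\qquad H_Ff(x)=\mathbb E^xf(X_{D_F}),\qquad e_F(x)=\mathbb P^x(D_F<\infty).$$
A point $y$ is *polar* if $\mathbb P^x(X_t=y\text{ for some }t>0)=0$ for every $x$.

A *gain* is any $g\in\mathcal C_0$, and its value function is $V=Rg$. A *ceiling* is any $C\in\mathcal S$ with $C\ge g$. For open $\gamma$, the harmonic replacement is $C_\gamma=H_{E\setminus\gamma}C$. We call $\gamma$ *admissible* if $\overline\gamma$ is a compact subset of $\{C>g\}$ and $C_\gamma\ge g$ everywhere.

### 1.3 New results

**Theorem 1 (one step).** *Suppose that points are polar. For every gain $g$, every ceiling $C$ and every finite measure $\mu$,*
$$\mu(V)=\inf\{\mu(C_\gamma):\ \gamma\text{ admissible}\}.\tag{$\star$}$$
*In particular, $V(x)=\inf\{C_\gamma(x):\gamma\text{ admissible}\}$ for every $x\in E$.*

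**Corollary 2.** *In both settings of [M], $w_1=V$ for every initial ceiling $w_0$. Hence $w_n=V$ for all $n\ge1$, and the first exit time from $\{w_1>g\}$ is exactly optimal. Properties (P2) and (P6) are not needed.*

**Theorem 3 (two domains).** *Suppose that points are polar and that each $G_\alpha$ maps bounded Borel functions to continuous functions. For every gain $g$, ceiling $C$ and $\varepsilon>0$, there are admissible sets $\gamma,\gamma'$ with*
$$V\le\min(C_\gamma,C_{\gamma'})\le V+\varepsilon\quad\text{on }E.$$
*If $C>V$ everywhere and $V\not\equiv0$, then for small $\varepsilon$ no single admissible set achieves this.*

Theorem 3 applies in both settings of [M].

Finally, we determine how much polarity is needed. The *fine interior* of a closed set $L$ is $I(L)=\{z:\mathbb P^z(D_{E\setminus L}>0)=1\}$. We call $L$ *thick* if $I(L)\neq\emptyset$.

**Theorem 4 (the exact condition).** *Suppose there is a probability measure $m$ with $G(x,\cdot)\ll m$ for all $x$. The following are equivalent.*

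1. *Formula $(\star)$ holds for all $g$, $C$ and $\mu$.*
2. *The polar points are finely dense, in the sense that every thick compact set contains a polar point.*

### 1.4 Method and credit

We perforate the state space with many small independent random holes. Stopping on the holes and collecting $C$ reproduces, in mean, any prescribed $v\in\mathcal S$ below $C$ (Section 3). We then enlarge the holes, at small cost, so that $C_\gamma\ge g$ holds at every point (Section 4).

The idea that many small holes act like a killing rate comes from homogenisation; see [RT], [BCJ], [BDM] and [DM]. Baxter and Nielsen Hernandez [BN] prove convergence for independent random holes for local Dirichlet forms, under absolute continuity and conditions on the equilibrium measures. Hansen and Netuka [HN1, HN2] use small holes to approximate convex combinations of harmonic measures in classical, Riesz and parabolic potential theory.

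Our perforation estimate needs no Dirichlet form, Green function or Harnack inequality. It rests instead on Lemma 6, a localised form of the representation of potentials as expected suprema due to Föllmer and Knispel [FK]. The use of a one-parameter family of stopping problems there follows Bank and El Karoui [BEK].

## 2. Standard facts

We use freely the right-continuity, quasi-left-continuity, strong Markov property and zero–one law of Feller processes [BG].

By *Dini's argument* we mean the following. Suppose upper semicontinuous functions $k_n$, dominated by an element of $\mathcal C_0$, decrease to a limit that is everywhere less than $b>0$. Then $k_n<b$ everywhere for large $n$, because the compact sets $\{k_n\ge b\}$ decrease to $\emptyset$.

For $v\in\mathcal S$, the process $v(X_t)$ is a nonnegative right-continuous supermartingale. Let $F$ be closed and $\tau$ a stopping time. The first entrance into $F$ at or after $\tau$ occurs no earlier than $D_F$, and equals $D_F$ if $\tau\le D_F$. Hence
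$$\mathbb E^x[H_Fv(X_\tau)]\le H_Fv(x),\quad\text{with equality if }\tau\le D_F.\tag{1}$$
Similarly, for closed $F\subset F'$,
$$H_{F'}H_F=H_F,\qquad H_Fv\le H_{F'}v\le v.\tag{2}$$
By (1), for every open $\gamma$,
$$C_\gamma\ge g\ \Longrightarrow\ C_\gamma\ge V.\tag{3}$$

For $f\in\mathcal C_0$ put $\omega_f(h)=\sup_{s\le h}\|P_sf-f\|$, which tends to $0$ as $h\downarrow0$. If $\tau'=h\lceil\tau/h\rceil$, the strong Markov property gives
$$\big|\mathbb E^x[f(X_{\tau'})-f(X_\tau);\ \tau\le Nh]\big|\le\omega_f(h).\tag{4}$$

**Lemma 5.** *Let $f\in\mathcal C_0$ and $v\in\mathcal S$.*

*(a) $\sup_x\mathbb E^x\sup_{t\ge T}|f(X_t)|\to0$ as $T\to\infty$. In particular, $X_t\to\Delta$ almost surely.*

*(b) If closed sets $F_n$ decrease to $F$, then $H_{F_n}f\to H_Ff$ pointwise. If they are compact, then $e_{F_n}\downarrow e_F$.*

*(c) $Rf$ is the least element of $\mathcal S$ above $f$, and $Rf=H_\Gamma Rf=H_\Gamma f$ for $\Gamma=\{Rf=f\}$.*

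*(d) For closed $F$ and $s>0$, put $F^s=\{d(\cdot,F)\le s\}$ and $\chi_s=(1-d(\cdot,F)/s)^+$, where $d(\cdot,\emptyset)=\infty$. Then*
$$H_Fv\le R(v\chi_s)\le H_{F^s}v.$$
*Consequently $H_Fv$ is upper semicontinuous. So is $e_F$ if $F$ is compact.*

*(e) For every $\varepsilon>0$ there is $\phi\in\mathcal C_c^+$ with $v-\varepsilon\le G\phi\le v$.*

*Proof.* (a) Given a compact set $L$, choose $\phi\in\mathcal C_c^+$ with $G\phi\ge1$ on $L$. The probability of visiting $L$ at or after time $T$ is at most $P_TG\phi$. This decreases to $0$, uniformly by Dini's argument. Apply this to $L=\{|f|\ge\varepsilon\}$.

(b) The times $D_{F_n}$ increase to some $D\le D_F$. By quasi-left-continuity and (a), $X_{D_{F_n}}\to X_D$ almost surely. So $X_D\in F\cup\{\Delta\}$, and in either case $X_D=X_{D_F}$. For the second claim, take $f=1$ on $F_1$.

(c) Fix $h>0$ and put $f_0=f^+$ and $f_{k+1}=\max(f,P_hf_k)$. Then $f_N\in\mathcal C_0$ is the value over stopping times in $\{0,h,\dots,Nh,\infty\}$. By (4) and (a), $f_N\to Rf$ uniformly as $h\to0$ and $Nh\to\infty$. For $h=t/k$ we have $P_tf_N\le f_{N+k}\le Rf$. Hence $Rf\in\mathcal S$. Minimality follows from optional sampling.

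Fix $x$ and choose $\tau_n$ with $\mathbb E^xf(X_{\tau_n})\to Rf(x)$. Then $\mathbb E^xRf(X_{\tau_n})\to Rf(x)$ and $\mathbb E^x(Rf-f)(X_{\tau_n})\to0$. Let $D$ be the entrance time of $\Gamma_\varepsilon=\{Rf\le f+\varepsilon\}$. Off $\Gamma_\varepsilon$ we have $Rf\le\varepsilon^{-1}\|Rf\|(Rf-f)$, so $\mathbb E^x[Rf(X_{\tau_n});\tau_n<D]\to0$. Also $\mathbb E^x[Rf(X_{\tau_n});\tau_n\ge D]\le H_{\Gamma_\varepsilon}Rf(x)$. Thus $Rf=H_{\Gamma_\varepsilon}Rf$. Let $\varepsilon\downarrow0$ and use (b).

(d) Stopping at $D_F$ gives the first inequality. The second follows from
$$\mathbb E^x(v\chi_s)(X_\tau)\le\mathbb E^x[v(X_\tau);\tau\ge D_{F^s}]\le H_{F^s}v(x).$$
By (b), $H_Fv=\inf_sR(v\chi_s)$, an infimum of continuous functions. Likewise $e_F=\inf_sR\chi_s$ for compact $F$.

(e) Put $\phi_0=(v-P_tv)/t\ge0$. By (a), $G\phi_0=t^{-1}\int_0^tP_sv\,ds$. This function lies in $\mathcal C_0$, is at most $v$, and is uniformly close to $v$ for small $t$. As $s\downarrow0$, $G((\phi_0-s)^+)$ increases to $G\phi_0$, uniformly by Dini's argument. ∎

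## 3. Random perforation

We first show that a potential is almost an average of multiples of hitting probabilities of subsets of its support.

**Lemma 6.** *Let $\phi\in\mathcal C_c^+$, $u=G\phi$, $Q=\operatorname{supp}\phi$, and let $a>0$ satisfy $a\ge\|u\|$. For every $n\ge1$ there are compact, possibly empty, sets $L_1,\dots,L_n\subset Q$ with*
$$u-\frac an\le\frac an\sum_{i=1}^ne_{L_i}\le u.$$

*Proof.* For $t\ge0$ put $v_t=R((u-t)^+)$. Then $v_0=u$, $v_t\ge u-t$, and $v_t=0$ for $t\ge a$. For every compact $K$ and $s\ge0$,
$$v_s\ge H_Kv_s\ge H_Ku-s\,e_K.\tag{5}$$
Fix $t>0$, and let $F_t=\{v_t=u-t\}$ and $K_t=F_t\cap Q$. We claim that
$$v_t=H_{K_t}v_t=H_{K_t}u-t\,e_{K_t}.\tag{6}$$
The second equality holds because $K_t\subset F_t$.

Since $\phi$ vanishes off $Q$, we have $H_Qu=u$. For $y\in F_t$, (5) therefore gives
$$v_t(y)\ge H_Qv_t(y)\ge H_Qu(y)-t\,e_Q(y)\ge u(y)-t=v_t(y).$$
Equality in the second inequality means that $X_{D_Q}\in F_t$ holds $\mathbb P^y$-almost surely on $\{D_Q<\infty\}$. Thus $D_{K_t}=D_Q$ holds $\mathbb P^y$-almost surely. Equality in the first inequality now gives $v_t(y)=H_{K_t}v_t(y)$.

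The same identity holds wherever $v_t=0$, because $0\le H_{K_t}v_t\le v_t$. It therefore holds on the contact set $\Gamma=\{v_t=(u-t)^+\}$, since $F_t\subset\Gamma\subset F_t\cup\{v_t=0\}$. By Lemma 5(c) and (2),
$$v_t=H_\Gamma v_t=H_\Gamma H_{K_t}v_t=H_{K_t}v_t,$$
which proves (6).

By (5) and (6), $v_s-v_t\ge(t-s)e_{K_t}$ for all $s\ge0$. Put $h=a/n$. Taking $s=t\pm h$ for $t\ge h$ gives
$$v_t-v_{t+h}\le h\,e_{K_t}\le v_{t-h}-v_t.$$
Sum over $t=h,2h,\dots,nh$ and use $v_h\ge u-h$. The sets $L_i=K_{ih}$ have the required property. ∎

The fluctuations of our random perforation will be controlled by
$$\psi(x,y)=e_{\{y\}}(x),\qquad\Psi\phi(x)=\int G(x,dy)\,\phi(y)\,\psi(x,y).$$
If points are polar, then $\psi(x,y)=0$ for $y\ne x$ and $G(x,\{x\})=0$. In that case $\Psi=0$.

We need continuous approximations of these objects. Put $\theta_{r,y}=\min\{1,(2-d(\cdot,y)/r)^+\}$ and $\psi_r(x,y)=R\theta_{r,y}(x)$. Since $\|Rf-Rf'\|\le\|f-f'\|$, the function $\psi_r$ is jointly continuous. Moreover,
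$$e_{B(y,r)}\le\psi_r(\cdot,y)\le e_{B(y,2r)},$$
so $\psi_r\downarrow\psi$ as $r\downarrow0$, by Lemma 5(b).

Define $\Psi_r$ like $\Psi$, with $\psi_r$ in place of $\psi$. For $\phi\in\mathcal C_c^+$, the map $x\mapsto G(\phi\,\psi_r(x,\cdot))$ is norm-continuous from $E$ to $\mathcal C_0$, and $0\le\Psi_r\phi\le G\phi$. Hence
$$\Psi_r\phi\in\mathcal C_0,\qquad\Psi_r\phi\downarrow\Psi\phi\quad(r\downarrow0).\tag{7}$$

Below, $\mathbf E$ denotes expectation over the random holes.

**Proposition 7.** *Let $v,C\in\mathcal C_0$ with $0\le v\le C$, and let $a,b>0$. Suppose $\phi\in\mathcal C_c^+$ satisfies $\|G\phi-v\|\le a$ and $\|\Psi\phi\|<b$. Then there is a random compact set $K\subset\operatorname{supp}\phi$, taking finitely many values, such that*
$$\sup_x\mathbf E\,|H_KC(x)-v(x)|\le7a+\Big(2+\frac{\|C\|}a\Big)\sqrt{(a+\|C\|)\,b}.$$

*Proof.* If $\phi=0$, take $K=\emptyset$. Otherwise put $u=G\phi$ and $\sigma^2=(a+\|C\|)b$.

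*Construction.* By (7), Dini's argument and uniform continuity, choose $r>0$ such that $\Psi_r\phi\le b$ and $C-v$ oscillates by at most $a$ on sets of diameter at most $r$.

Using a partition of unity, write $\phi=\sum_{j=1}^J\phi_j$ with nonzero $\phi_j\in\mathcal C_c^+$ whose supports $Q_j$ have diameter at most $r$. By splitting each term into equal parts, we may assume that $u_j:=G\phi_j\le a$. Choose $y_j\in Q_j$ and put
$$a_j=a+(C-v)(y_j)\in[a,\ a+\|C\|].$$

Apply Lemma 6 to $\phi_j$ and $a_j$, with $n$ so large that $a_j/n\le a/J$. Let $K_j\subset Q_j$ be one of the resulting $n$ sets, chosen uniformly and independently for different $j$. Define
$$K=\bigcup_jK_j,\qquad p_j=a_je_{K_j},\qquad p=\sum_jp_j.$$
Then $u_j-a/J\le\mathbf Ep_j\le u_j$, and so
$$\|\mathbf Ep-v\|\le2a.\tag{8}$$

*Variance.* Put $\xi_j=p_j-\mathbf Ep_j$. For every $y\in Q_j$ we have $e_{Q_j}(x)\le\psi_r(x,y)$. Hence, for every $x$,
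$$\sum_j\mathbf E\xi_j(x)^2\le\sum_j\mathbf Ep_j(x)^2\le\sum_ja_je_{Q_j}(x)\,u_j(x)\le(a+\|C\|)\Psi_r\phi(x)\le\sigma^2.$$
Put $\xi^{(j)}=\sum_{i\ne j}\xi_i$. By independence, for all $x$ and $j$,
$$\mathbf E|p(x)-\mathbf Ep(x)|\le\sigma,\qquad\mathbf E|\xi^{(j)}(x)|\le\sigma.\tag{9}$$

*Comparison of $p$ with $H_KC$.* By (2), $H_Kp=p$. On $K_j$ we have $p_j=a_j$, and therefore
$$C-p=(C-v-a_j)+(v-\mathbf Ep)+\mathbf Ep_j-\xi^{(j)}\quad\text{on }K_j.$$
The first three terms are bounded in absolute value by $2a$, $2a$ and $a$. If $D_K<\infty$, then $D_K=D_{K_j}$ for some $j$. Thus
$$|H_KC-p|=|H_K(C-p)|\le5a+\sum_jH_{K_j}|\xi^{(j)}|.$$
The kernel $H_{K_j}$ depends only on $K_j$, which is independent of the random function $\xi^{(j)}$. Conditioning on $K_j$ and using (9), we obtain
$$\mathbf E\,H_{K_j}|\xi^{(j)}|(x)\le\sigma\,\mathbf Ee_{K_j}(x)\le\sigma u_j(x)/a.$$
Sum over $j$ and use (8) and (9):
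$$\mathbf E|H_KC(x)-v(x)|\le5a+\sigma\|u\|/a+\sigma+2a.$$
Since $\|u\|\le\|C\|+a$, the proposition follows. ∎

## 4. Enforcing the constraint: proof of Theorem 1

Consider the following property.

**(H)** For every $v\in\mathcal S$ and $\varepsilon>0$ there is $\phi\in\mathcal C_c^+$ with $\|G\phi-v\|<\varepsilon$ and $\|\Psi\phi\|<\varepsilon$.

If points are polar, then $\Psi=0$ and (H) follows from Lemma 5(e). Theorem 1 is therefore a consequence of the next result.

**Proposition 8.** *Property (H) implies $(\star)$ for all $g$, $C$ and $\mu$.*

*Proof.* By (3), it suffices to find admissible sets with $\mu(C_\gamma)$ arbitrarily close to $\mu(V)$. We may assume that $\mu$ is a probability measure. Fix $\delta,\eta>0$ and put
$$v=\min(V+\delta,\,C),\qquad Z=\{C\le V+\delta\}.$$
Then $v\in\mathcal S$, because $0\le v\le C$ and $P_t1\le1$. Also $v=C$ on $Z$, and $v=V+\delta$ off $Z$.

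*Step 1: perforate.* Choose $h>0$ and $N$ with $\omega_v(h)\le\eta$ and $\|P_{Nh}v\|\le\eta$. Put $\mu'=\sum_{k=0}^N\mu P_{kh}$, so that $\mu'\ge\mu$.

By (H), the bound in Proposition 7 can be made arbitrarily small: choose first $a$, then $b$, then $\phi$. Integrating against $\mu'$, we find a realisation $K_0$ of the random set with
$$\mu'(|H_{K_0}C-v|)<\eta.$$
By Lemma 5(b), a small closed neighbourhood $K=K_0^s$ satisfies
$$\mu(H_KC)<\mu(v)+\eta.\tag{10}$$
Lemma 5(c,d) gives $f\in\mathcal S$ with $H_{K_0}C\le f\le H_KC$. In particular, $\mu'((v-f)^+)<\eta$.

*Step 2: the set where $f$ is too small is rarely visited.* The set $W=\{f\le v-\delta\}$ is compact. Let $\tau=D_W$ and $\tau'=h\lceil\tau/h\rceil$. Apply (4) to $v$ and optional sampling to $f$:
$$\begin{aligned}\delta\,\mathbb P^\mu(\tau\le Nh)&\le\mathbb E^\mu[(v-f)(X_\tau);\,\tau\le Nh]\\&\le\eta+\mathbb E^\mu[(v-f)(X_{\tau'});\,\tau\le Nh]\\&\le\eta+\mu'((v-f)^+)\le2\eta.\end{aligned}$$
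Since $v\ge\delta$ on $W$, we also have $\delta\,\mathbb P^\mu(Nh<\tau<\infty)\le\mu(P_{Nh}v)\le\eta$. Hence
$$\mu(e_W)\le3\eta/\delta.\tag{11}$$

*Step 3: the domain.* Let $F=K\cup W\cup Z$ and $\gamma=E\setminus F$. Then $\gamma$ is open, and its closure lies in the compact set $\{C\ge V+\delta\}\subset\{C>g\}$. On $F$ we have $C_\gamma=C\ge g$. On $\gamma$,
$$C_\gamma\ge H_KC\ge f>v-\delta=V\ge g.$$
So $\gamma$ is admissible.

By (2), $C_\gamma-H_KC=H_F(C-H_KC)$. The function $C-H_KC$ vanishes on $K$. It is at most $v-f<\delta$ on $Z\setminus W$, and at most $\|C\|$ on $W$. By (10) and (11),
$$\mu(C_\gamma)\le\mu(H_KC)+\delta+\|C\|\,\mu(e_W)\le\mu(V)+2\delta+\eta+3\|C\|\eta/\delta.$$
Take $\eta=\delta^2$ and let $\delta\downarrow0$. ∎

## 5. Two domains: proof of Theorem 3

Throughout this section we assume the hypotheses of Theorem 3.

**Lemma 9.** *Let $\phi\in\mathcal C_c^+$ have support $Q$, and suppose $u=G\phi\le C$. There are compact sets $K_n\subset Q$ such that the functions $f_n=H_{K_n}C$ satisfy:*

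*(i) $\|(u-f_n)^+\|\to0$;*

*(ii) $f_n\to u$ uniformly on every compact set $L$ disjoint from $Q$;*

*(iii) $\|G(\phi\,|f_n-u|)\|\to0$.*

*Proof.* Let $(x_i)$ be dense in $E$ and put $m=\sum_i2^{-i}G_1(x_i,\cdot)$. If $m(A)=0$, the continuous function $G_1\mathbf 1_A$ vanishes on a dense set, hence everywhere. So $G_\alpha(x,\cdot)\ll m$ for all $x$ and $\alpha$.

Proposition 7 with $v=u$ gives compact sets $K_n\subset Q$ with $\sum_nm(|f_n-u|)<\infty$. The functions $k_n=\sup_{i\ge n}|f_i-u|$ are at most $C$ and decrease to $0$ $m$-almost everywhere. The functions $G_\alpha k_n$ are continuous, at most $C/\alpha$, and decrease to $0$. So $\|G_\alpha k_n\|\to0$ for each $\alpha$.

(i) By (1), $f_n\ge\alpha G_\alpha f_n\ge\alpha G_\alpha u-\alpha G_\alpha k_n$. Let $n\to\infty$ and then $\alpha\to\infty$.

(ii) By (1),
$$f_n(x)=\mathbb E^xf_n(X_{t\wedge D_Q})\le P_tf_n(x)+\|C\|\,\mathbb P^x(D_Q\le t).$$
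Integrating against $\alpha e^{-\alpha t}dt$ gives
$$f_n(x)\le u(x)+\alpha G_\alpha k_n(x)+\|C\|\,\mathbb E^xe^{-\alpha D_Q}.$$
Choose $\chi\in\mathcal C_c^+$ equal to $1$ on $Q$ and to $0$ on $L$. For $x\in L$, the strong Markov property gives
$$\omega_\chi(t)\ge P_t\chi(x)\ge(1-\omega_\chi(t))\,\mathbb P^x(D_Q\le t).$$
Hence $\sup_{x\in L}\mathbb E^xe^{-\alpha D_Q}\to0$ as $\alpha\to\infty$. Let $n\to\infty$, then $\alpha\to\infty$, and combine with (i).

(iii) For every $T$ we have $G(\phi k_n)\le\|\phi\|e^TG_1k_n+\|C\|P_Tu$. Let $n\to\infty$ and then $T\to\infty$. ∎

*Proof of Theorem 3.* Put $\delta=\varepsilon/7$, $v=\min(V+3\delta,C)\in\mathcal S$ and $Z=\{C\le V+3\delta\}$. By Lemma 5(e), choose $u=G\phi$ with $v-\delta\le u\le v$. Lemma 9 gives a compact $K$ such that $f=H_KC$ satisfies
$$f\ge u-\delta,\qquad\|G(\phi|f-u|)\|<\delta^2.$$

We place the second family of holes away from the set $L=\{f\ge u+\delta\}$. This set is compact, because $f$ is upper semicontinuous and $f\le C$. It satisfies $\|G(\phi\mathbf 1_L)\|<\delta$.

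The functions $\chi_i=\min\{1,(2-i\,d(\cdot,L))^+\}$ equal $1$ near $L$ and decrease to $\mathbf 1_L$. By Dini's argument, $G(\phi\chi_i)<\delta$ for some $i$. Then $\phi'=\phi(1-\chi_i)$ has support disjoint from $L$, and $u'=G\phi'$ lies between $u-\delta$ and $u$.

Lemma 9, applied to $\phi'$, gives a compact $K'$ such that $f'=H_{K'}C$ satisfies $f'\ge u'-\delta$ everywhere and $f'\le u'+\delta$ on $L$. Therefore, on all of $E$,
$$f,f'\ge v-3\delta,\qquad\min(f,f')\le v+\delta.$$

Let $\gamma=E\setminus(K\cup Z)$. Its closure lies in the compact set $\{C\ge V+3\delta\}$. Off $Z$ we have $C_\gamma\ge f\ge V$, and on $Z$ we have $C_\gamma=C\ge V$. So $\gamma$ is admissible. The function $C-f$ vanishes on $K$ and is at most $3\delta$ on $Z$, so
$$C_\gamma-f=H_{K\cup Z}(C-f)\le3\delta.$$
The same holds for $\gamma'=E\setminus(K'\cup Z)$ and $f'$. Hence
$$V\le\min(C_\gamma,C_{\gamma'})\le v+4\delta\le V+\varepsilon.$$

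For the last assertion, suppose that $C>V$ everywhere and that an admissible $\gamma$ satisfies $C_\gamma\le V+\varepsilon$. Then $E\setminus\gamma\subset Z_\varepsilon:=\{C\le V+\varepsilon\}$, so $V\le C_\gamma\le H_{Z_\varepsilon}C$. As $\varepsilon\downarrow0$, the sets $Z_\varepsilon$ decrease to $\emptyset$, and $H_{Z_\varepsilon}C\to0$ by Lemma 5(b). So such sets $\gamma$ exist for arbitrarily small $\varepsilon$ only if $V\equiv0$. ∎

## 6. The exact condition: proof of Theorem 4

For a finite measure $\nu$ and $\delta>0$, put
$$\psi(\nu,y)=\int\psi(x,y)\,\nu(dx),\qquad Y(\nu,\delta)=\{y:\psi(\nu,y)\ge\delta\}.$$
The set $Y(\nu,\delta)$ is closed, because $\psi$ is the decreasing limit of the bounded continuous functions $\psi_r$. By the zero–one law, if a closed set $Y$ is not thick, then $D_{E\setminus Y}=0$ almost surely from every starting point.

**Lemma 10.** *Let $L$ and $Y$ be closed, with $L$ thick and $Y$ not thick. Then $L\setminus Y$ contains a thick compact set.*

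*Proof.* Start the process at $z\in I(L)$. It visits the open set $E\setminus Y$ at arbitrarily small times. By right-continuity, for some rational $t>0$ the event $\{X_t\in E\setminus Y,\ t<D_{E\setminus L}\}$ has positive probability. The Markov property at $t$ and the zero–one law give a point $z'\in I(L)\setminus Y$. Take $L\cap B(z',r)$ with $r$ small. ∎

### Proof that 2 implies 1

By Proposition 8 it suffices to prove (H). Fix $v\in\mathcal S$.

*Step 1: no set $Y=Y(\nu,\delta)$ is thick.* A polar point $y$ satisfies $\psi(\nu,y)=\nu(\{y\})$. So the polar points of $Y$ form a finite set $Y_0$, which is not thick. If $Y$ were thick, Lemma 10 would give a thick compact subset of $Y\setminus Y_0$, contradicting 2.

*Step 2: approximation of $v$ by potentials carried by $O=E\setminus Y$.* This is a classical device of Hunt. Put $A_t=\int_0^t\mathbf 1_O(X_s)\,ds$ and $\tau(s)=\inf\{t:A_t>s\}$. By Step 1, almost surely $A_t>0$ for all $t>0$, so $\tau(s)\downarrow0$ as $s\downarrow0$. Define
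$$v_n(x)=\mathbb E^x\int_0^\infty ne^{-nA_t}v(X_t)\,dA_t=\int_0^\infty e^{-s}\,\mathbb E^xv(X_{\tau(s/n)})\,ds.$$
Then $0\le v_n\le v$ and $v_n\to v$ pointwise. The Markov property and Fubini's theorem give
$$\begin{aligned}\mathbb E^x\int_0^Tnv_n(X_t)\,dA_t&=\mathbb E^x\int_0^\infty nv(X_s)e^{-nA_s}\big(e^{nA_{s\wedge T}}-1\big)\,dA_s\\&=\mathbb E^x\int_0^Tnv(X_s)\,dA_s+P_Tv_n(x)-v_n(x).\end{aligned}$$
Rearrange and let $T\to\infty$, using $P_Tv_n\le P_Tv\to0$. This gives $v_n=G\phi_n$, where $\phi_n=n\mathbf 1_O(v-v_n)\ge0$.

*Step 3: separation.* Consider the convex cone
$$\mathcal K=\{(G\phi,k):\ \phi\in\mathcal C_c^+,\ k\in\mathcal C_0,\ k\ge\Psi\phi\}\subset\mathcal C_0\times\mathcal C_0.$$
It suffices to show that $(v,0)\in\overline{\mathcal K}$. Suppose not. The Hahn–Banach theorem gives finite signed measures $\lambda,\nu$ with $\lambda(v)<0$ and $\lambda(G\phi)+\nu(k)\ge0$ on $\mathcal K$.

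Taking $\phi=0$ shows that $\nu\ge0$. Taking $k=\Psi_r\phi$ and letting $r\downarrow0$ gives
$$\lambda(G\phi)+\nu(\Psi\phi)\ge0\tag{12}$$
for $\phi\in\mathcal C_c^+$. The functionals $\phi\mapsto\lambda^\pm(G\phi)$ and $\phi\mapsto\nu(\Psi\phi)$ are Radon measures. So (12) extends to all Borel $\phi\ge0$ with $G\phi$ bounded.

Fix $\varepsilon>0$ and choose $\alpha$ with $\nu(v-\alpha G_\alpha v)\le\varepsilon$. The finite measure $\pi(dx,dz)=\nu(dx)\,\alpha G_\alpha(x,dz)$ is absolutely continuous with respect to $\nu\otimes m$. Truncating its density, we get
$$\pi\le M\,\nu\otimes m+\rho$$
for some $M>0$ and some measure $\rho$ of mass at most $\varepsilon$.

Apply Step 2 with this $\nu$ and $\delta=\varepsilon/M$, and put
$$k_n(x,z)=\int G(z,dy)\,\phi_n(y)\,\psi(x,y).$$
Then $k_n\le\|v\|$. Since $\phi_n$ vanishes off $O$, we also have $\int k_n(x,z)\,\nu(dx)\le\delta\|v\|$ for every $z$. The resolvent identity $G=G_\alpha+\alpha G_\alpha G$ and the bound $\psi\le1$ give
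$$\nu(\Psi\phi_n)\le\nu(G_\alpha\phi_n)+\pi(k_n)\le\nu(v_n-\alpha G_\alpha v_n)+2\varepsilon\|v\|.$$
Insert $\phi_n$ in (12) and let $n\to\infty$. We obtain $0\le\lambda(v)+\varepsilon+2\varepsilon\|v\|$. For small $\varepsilon$ this contradicts $\lambda(v)<0$. ∎

### Proof that 1 implies 2

We first show that $Y(m,\delta)$ is not thick for any $\delta>0$. Otherwise it contains a thick compact set $L$. Choose $z\in I(L)$ and $\phi\in\mathcal C_c^+$ with $\phi=1$ on $L$.

Let $g=G\phi$, so that $V=g$ and $c:=\min_LV>0$. Take the ceiling $C=MV$, where $M>1$ and $Mc\delta>\|V\|+1$. Let $\tau=D_{E\setminus L}$, and let $\rho$ be the law of $X_\tau$ under $\mathbb P^z$, restricted to $E$. Then
$$\kappa:=V(z)-\rho(V)=\mathbb E^z\int_0^\tau\phi(X_t)\,dt>0.$$
By $(\star)$ there is an admissible $\gamma$ with $(m+\rho)(C_\gamma-V)<\min(1,\kappa)$. Recall that $C_\gamma\ge V$.

If there were a point $y\in L\setminus\gamma$, then (2) would give $C_\gamma\ge H_{\{y\}}C=C(y)\psi(\cdot,y)$. This would imply $m(C_\gamma)\ge Mc\delta>m(V)+1$, which is impossible. Hence $L\subset\gamma$, and so $\tau\le D_{E\setminus\gamma}$. Now (1) gives the contradiction
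$$V(z)\le C_\gamma(z)=\rho(C_\gamma)<\rho(V)+\kappa=V(z).$$

Now let $L_0$ be any thick compact set. Lemma 10 gives thick compact sets $L_n\subset L_{n-1}\setminus Y(m,1/n)$. A point $y\in\bigcap_nL_n$ satisfies $\psi(m,y)=0$. Since $G(x,\cdot)\ll m$, for every $x$ we have
$$\int_0^\infty\mathbb P^x(X_s=y\text{ for some }s\ge t)\,dt=G\big(\psi(\cdot,y)\big)(x)=0.$$
The integrand is nonincreasing in $t$, so it vanishes for all $t>0$. Thus $y\in L_0$ is polar. ∎

## 7. The setting of [M]: proof of Corollary 2

In [M], $Y$ is a continuous process in $\mathbb R^d$, $d\ge2$, discounted at a rate $\beta\ge0$ and stopped at the hitting time $\tau$ of $\partial\Lambda$. There are two settings:

- **(a)** $\Lambda$ is bounded and open, all its boundary points are regular, and $g$ is continuous on $\overline\Lambda$.
- **(b)** $\Lambda=\mathbb R^d$, and $g\ge0$ is continuous and vanishes at infinity.

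The properties we use are these.

- **(P1)** The strong Markov property and the zero–one law hold.
- **(P3)** For $t>0$, the law of $Y_t$ is continuous in total variation in the starting point.
- **(P4)** For $r>0$, $\mathbb P^x(\sup_{t\le s}|Y_t-x|\ge r)\to0$ as $s\downarrow0$, locally uniformly in $x$. The mean exit time from each bounded open set is bounded.
- **(P5)** A point $y\in\Lambda$ is almost surely not hit before $\tau$ from any starting point $x\neq y$.
- **(P7)** In setting (b), $q_\rho(x):=\mathbb E^x[e^{-\beta T_\rho};T_\rho<\infty]\to0$ as $|x|\to\infty$, where $T_\rho$ is the entrance time of $B(0,\rho)$.

We do not use (P2), the continuity of martingales, or (P6), the existence of certain positive $\beta$-harmonic functions.

In setting (b) put $\ell=0$. In setting (a) put $\ell(x)=\mathbb E^x[e^{-\beta\tau}g(Y_\tau)]$. For setting (a) we quote two standard facts, proved from (P1), (P3) and (P4) in [M, Lemmas 3 and 4]:

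- $\mathbb P^x(\tau>t)\to0$ as $x\to\partial\Lambda$, for each $t>0$;
- $\ell$ is continuous on $\overline\Lambda$ and equals $g$ on $\partial\Lambda$.

Let $E=\Lambda$, and let $X$ be $Y$ killed at $\tau$ and at rate $\beta$. Thus $P_tf(x)=\mathbb E^x[e^{-\beta t}f(Y_t);t<\tau]$. We check the hypotheses of Theorems 1 and 3.

*Feller and strong Feller properties.* Let $f$ be bounded and Borel, let $0<s<t$, and extend $P_{t-s}f$ by zero off $\Lambda$. The Markov property gives
$$\big|P_tf(x)-e^{-\beta s}\mathbb E^x[(P_{t-s}f)(Y_s)]\big|\le\|f\|\,\mathbb P^x(\tau\le s).$$
By (P3) and (P4), $P_tf$ is a locally uniform limit of continuous functions on $\Lambda$. Hence $P_tf$ and $G_\alpha f$ are continuous.

In setting (a), $P_tf$ vanishes at $\partial\Lambda$. In setting (b), $|P_tf|\le\|f\|q_\rho$ when $f$ is supported in $B(0,\rho)$. So $P_t\mathcal C_0\subset\mathcal C_0$ in both settings. For $f\in\mathcal C_0$, continuity of paths gives $P_tf\to f$ pointwise as $t\downarrow0$, and this implies strong continuity.

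*Condition (T).* Let $\phi\in\mathcal C_c^+$. In setting (a), $G\phi$ is bounded by (P4). In setting (b), let $\operatorname{supp}\phi\subset B(0,\rho)$ and $u_T=\int_0^TP_t\phi\,dt$. Then $u_T\le q_\rho\|u_T\|$. Choose an open ball $U$ outside which $q_\rho\le\frac12$, and let $\tau_U$ be its exit time. The strong Markov property gives
$$\|u_T\|\le\|\phi\|\sup_x\mathbb E^x\tau_U+\tfrac12\|u_T\|.$$
So $G\phi$ is bounded, and $G\phi\le q_\rho\|G\phi\|$.

In both settings it follows that $P_tG\phi\in\mathcal C_0$ for $t>0$. Since $\|G\phi-P_tG\phi\|\le t\|\phi\|$, condition (T) holds.

*Polarity.* By (P5), the continuous function $P_t\mathbf 1_{\{y\}}$ vanishes off $y$, and hence also at $y$. The Markov property at time $t$ and (P5) now show that, from any starting point, $y$ is almost surely not visited after time $t$. Letting $t\downarrow0$ shows that $y$ is polar.

*Ceilings and values.* A ceiling in [M] is a continuous $C\ge g$ on $\overline\Lambda$ such that $e^{-\beta(t\wedge\tau)}C(Y_{t\wedge\tau})$ is a supermartingale. It equals $g$ on $\partial\Lambda$ in setting (a), and vanishes at infinity in setting (b).

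The process $e^{-\beta(t\wedge\tau)}\ell(Y_{t\wedge\tau})$ is a bounded martingale. So $\tilde g=g-\ell$ and $\tilde C=C-\ell$ lie in $\mathcal C_0$, and $\tilde C\ge P_t\tilde C\to0$ as $t\to\infty$. Thus $\tilde C$ is a ceiling for $\tilde g$ in our sense.

By Lemma 5(c), $\ell+R\tilde g$ is a ceiling in the sense of [M], so it dominates the value of every stopping rule. It is also the value of stopping on its contact set. Therefore the value function of [M] is $V=\ell+R\tilde g$, and the entrance time of $\{V=g\}$ is optimal.

*Replacements.* In [M] the replacement is defined using the first exit from $\gamma$ at a strictly positive time. Denote it by $C_\gamma^+$. By right-continuity and (1),
$$C^+_\gamma=\ell+\lim_{t\downarrow0}P_t\tilde C_\gamma\le\ell+\tilde C_\gamma\quad\text{on }\Lambda.$$
So $C_\gamma^+\ge g$ implies $\tilde C_\gamma\ge\tilde g$. Conversely, $\tilde C_\gamma\ge\tilde g$ implies $\tilde C_\gamma\ge R\tilde g$ by (3), and then $C^+_\gamma\ge V\ge g$. The two constraints are therefore equivalent, and under them
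$$V\le C_\gamma^+\le\ell+\tilde C_\gamma.$$

Theorem 1 now gives $\mathcal E[C]=V$ on $\Lambda$. On $\partial\Lambda$ both sides equal $g$. Since $V$ is itself a ceiling, $w_n=V$ for all $n\ge1$. This proves Corollary 2. The last display also transfers the two-domain approximation of Theorem 3 to the setting of [M]. ∎

## 8. Examples and remarks

**Further processes covered.** Theorem 1 applies to every discounted Lévy process with polar points, such as the isotropic $\alpha$-stable process in $\mathbb R^d$ with $\alpha\le d$. It applies to degenerate Feller diffusions with polar points satisfying (T), whether or not they have densities.

It also covers finite horizons. Let $Y$ be a Feller process on $E'$ with atomless transition laws, for instance one-dimensional Brownian motion. The space-time process on $[0,T)\times E'$, killed at time $T$, is Feller, satisfies (T), and has polar points. A gain in $\mathcal C_0([0,T]\times E')$ is brought into our setting by subtracting the harmonic function $\mathbb E^xg(T,Y_{T-t})$.

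**Smooth domains suffice.** By (2), open subsets of admissible sets are admissible. If $\gamma_n\uparrow\gamma$, then $C_{\gamma_n}\downarrow C_\gamma$ by Lemma 5(b). So, when $E$ is open in $\mathbb R^d$, the sets in Theorem 1 may be taken with $C^\infty$ boundary. By Dini's argument, the same holds in Theorem 3.

**Without polarity, arbitrarily many steps may be needed.** Let $X$ be Brownian motion on the circle $\mathbb R/2\mathbb Z$, killed at rate $\frac12$. Then
$$e_{\{y\}}(x)=\frac{\cosh(1-d(x,y))}{\cosh1}\ge\frac1{\cosh1},$$
with equality for antipodal points. Take $g\equiv1$, so that $V\equiv1$, and take $C\equiv M\ge\cosh1$.

The set $\gamma=E$ is not admissible, because $C_E=0$. Every other $\gamma$ omits a point, so $C_\gamma\ge M/\cosh1$. The set $E\setminus\{y\}$ is admissible and attains this bound at the antipode of $y$. Hence the envelope is the constant $M/\cosh1$. Starting from $M=(\cosh1)^n$, the iteration needs exactly $n$ steps.

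**Scope.** Theorem 4 characterises the integrated formula $(\star)$. The pointwise formula alone can hold without polar points, as it does for Brownian motion on an interval, by the tangent lines of [DY]. Our results are representation theorems: the envelope is defined from $g$ and $C$ alone, but the proofs use $V$ to exhibit nearly optimal domains.
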